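\documentclass[a4paper, 12pt, leqno]{article}

\usepackage{amsmath, amsthm, amssymb}
\usepackage{fullpage}
\usepackage[T1]{fontenc}

\newcommand{\sub}[1]{\par\medskip\noindent\textbf{#1}\hspace*{0.5em}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\newcommand{\bra}[1]{\langle #1 \rangle}
\newcommand{\norm}[1]{\|#1\|}
\newcommand{\inv}{^{-1}}
\newcommand{\matr}[1]{\begin{pmatrix}#1\end{pmatrix}}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathcal E}
\newcommand{\F}{\mathcal F}
\newcommand{\HH}{\mathcal H}
\newcommand{\p}{\partial}
\newcommand{\pM}{\partial M}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\re}{Re}
\newcommand{\inda}{\ind_{\mathrm a}}
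\newcommand{\indt}{\ind_{\mathrm t}}
\newcommand{\Indt}{\Ind_{\mathrm t}}

\title{A short proof of the family index theorem for self-adjoint
local boundary problems on surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Prokhorova's index theorem concerns families of first order self-adjoint elliptic operators
with local boundary conditions on a compact surface $M$.
It expresses the $K^1(X)$-valued index of a family through a vector bundle $\F$ over $X\times\pM$.
We give a direct proof of this theorem in its full generality.
Green's formula and two rotations reduce the problem to the operator $-i\,d/dy$ on $\F$,
whose Cayley transform is computed from the holonomy of $\F$.
No symbol is deformed, and no other index theorem or spectral flow formula is used.
\end{abstract}

\tableofcontents

\section*{Preface}
\addcontentsline{toc}{section}{Preface}

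A family of self-adjoint elliptic operators over a compact space $X$ has an index in $K^1(X)$.
On a closed manifold it is given by a theorem of Atiyah, Patodi, and Singer \cite{APS}.
For local boundary conditions the first results concerned the spectral flow of Dirac operators.
It was computed by Prokhorova on planar domains \cite{P1},
and in higher dimensions by Katsnelson and Nazaikinskii \cite{KN}
and by Gorokhovsky and Lesch \cite{GL}; Yu \cite{Yu} treated the higher spectral flow.
For general first order operators on a surface, Prokhorova found
the spectral flow in \cite{P2} and the index of an arbitrary family in \cite[Theorem 10.3]{P3}.
The last result is our subject.

\sub{Known proofs.}
The proof in \cite{P3} is indirect.
It classifies the additive homotopy invariants that vanish on certain special families,
retracts the space of elliptic operators into the space of Dirac operators,
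and determines the natural $K^0$-linear transformations of $K^1$
by a computation on unitary groups and flag manifolds.
This gives the formula up to an integer factor, which is then taken from \cite{P1,P2}.

Ivanov \cite{I1} proved an index theorem in all dimensions,
using pseudo-differential operators and a reduction to \cite{APS},
and deduced a boundary formula for Dirac-like problems.
In \cite{I2} he reproved that formula by means of boundary triplets and the Calder\'on projector.
To pass from it to Prokhorova's theorem, one still has to deform a given family to a Dirac-like one
and to evaluate an index on the boundary.

\sub{A direct proof.}
We compute the index directly.
Apart from basic functional analysis, we rely only on the facts needed to state the theorem:
the standard descriptions of $K^1(X)$
and the self-adjointness of symmetric Shapiro--Lopatinskii problems.
The universality of the index, which is a separate result of \cite{P3},
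is neither used nor reproved.

\sub{Sources of the ideas.}
The bundle $\F$, the propositions of Section \ref{sec:bvp},
and the comparison of direct sums in Proposition \ref{prop:F}
come from \cite{P2} and \cite[Section 8]{P3}; we include short proofs.
For operators that are odd with respect to an orthogonal grading,
the argument of Proposition \ref{prop:pos} is essentially that of \cite[Section 3]{GL}.
Our model operator appears, on a half-infinite cylinder, in \cite[Section 4]{GL},
and a reduction to the annulus is used in \cite{P2}.
The rotation in Proposition \ref{prop:collar} is borrowed from Bunke's proof
of the relative index theorem \cite{Bu}.
Proposition \ref{prop:circle} is a known fact.
We prove it in the spirit of von Neumann's extension theory,
which is applied to the family index in \cite{I1,I2,P4}.

Our contribution is the observation that Proposition \ref{prop:pos} has an equally short proof
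for every elliptic symbol, and that the two rotations then lead
from an arbitrary family straight to an explicitly solvable one.

\section{Introduction}\label{sec:intro}

\sub{Conventions.}
The parameter space $X$ is any compact Hausdorff space.
Surfaces are smooth, compact, oriented, and Riemannian, with non-empty boundary.
They may be disconnected, and ranks of bundles need only be locally constant.
The boundary is oriented so that the outward normal followed by a positive tangent vector
is a positive frame.
Scalar products are linear in the first argument.

\sub{Boundary problems.}
Let $E$ be a smooth Hermitian vector bundle over a surface $M$.
We consider formally self-adjoint elliptic differential operators $A$ of order one on $E$,
with smooth coefficients.
The symbol $\sigma$ is normalized by $[A,\varphi]=i\sigma(d\varphi)$ for functions $\varphi$.
Then $\sigma(\xi)$ is self-adjoint, and Green's formula has the same sign as in \cite{P3}:
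\begin{equation}\label{eq:Green}
  \bra{Au,v}_{L^2}-\bra{u,Av}_{L^2}=\int_{\pM}\omega(u,v),
  \qquad \omega(u,v)=\bra{i\sigma(n)u,v}.
\end{equation}
Here $u,v$ lie in the Sobolev space $H^1(E)$ and $n$ is the outward unit conormal.

For a positive frame $(\xi,\eta)$ of a cotangent plane, put $Q=\sigma(\xi)\inv\sigma(\eta)$.
By ellipticity, $Q$ has no real eigenvalues.
Let $E^+$ and $E^-$ be its spectral subspaces for the upper and the lower half-plane.
They do not depend on the frame (Proposition \ref{prop:split}),
so we get a splitting $E=E^+\oplus E^-$, which need not be orthogonal.
We denote its projections by $P^\pm$ and write $u^\pm=P^\pm u$.

A \emph{boundary condition} for $A$ will mean a smooth subbundle $L$ of $E|_{\pM}$
that is Lagrangian for $\omega$ and complementary to both $E^+$ and $E^-$.
We write $A_L$ for the operator $A$ on $L^2(E)$ whose domain consists of
the $H^1$-sections with boundary values in $L$.

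\sub{The bundle $F$.}
By Proposition \ref{prop:T}, boundary conditions are parametrized by
self-adjoint automorphisms $T$ of $E^-|_{\pM}$:
\begin{equation}\label{eq:T}
  L=\{u : \ \omega(u^+,w)=\bra{Tu^-,w} \text{ for all } w\in E^-\}.
\end{equation}
The negative spectral subspaces of $T$ form a vector bundle $F(A,L)$ over $\pM$.

\sub{Families.}
Let $\E=(E_x)_{x\in X}$ be a locally trivial family of smooth Hermitian bundles over $M$.
Its transition functions are smooth unitary bundle automorphisms
depending continuously on $x$ in the $C^1$-topology.
A \emph{family of boundary problems} $\gamma=(A_x,L_x)_{x\in X}$
consists of operators and boundary conditions on the bundles $E_x$.
We require that, in local trivializations, the symbol of $A_x$ and the subbundle $L_x$
be $C^1$-continuous in $x$, and the zero order term of $A_x$ be $C^0$-continuous in $x$.
These are the sections of $\overline{\mathrm{Ell}}(\E)$ in the notation of \cite{P3}.
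A homotopy is a family over $X\times[0,1]$. We often omit the subscript $x$.

\sub{Analytical index.}
The Cayley transforms $(A_L-i)(A_L+i)\inv$ form a norm continuous family
of unitary operators, each of which differs from the identity by a compact operator.
Its class in $K^1(X)$ is the \emph{analytical index} $\inda(\gamma)$;
see Sections \ref{sec:ind} and \ref{sec:bvp}.

\sub{Topological index.}
Let $h$ be a unitary automorphism of a vector bundle $W$ over $X$.
Gluing $(w,0)$ to $(hw,1)$ in $W\times[0,1]$ gives a bundle $W_h$ over $X\times S^1$,
where $S^1=\R/\Z$. Every bundle over $X\times S^1$ arises in this way,
and the standard homomorphism $\alpha\colon K^0(X\times S^1)\to K^1(X)$ is given by
\begin{equation}\label{eq:alpha}
  \alpha[W_h]=[h].
\end{equation}
Choose a positive coordinate $y\in\R/\Z$ on each component of $\pM$.
The sum of the maps $\alpha$ over the components is a homomorphism
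$\Indt\colon K^0(X\times\pM)\to K^1(X)$.
The bundles $F_x=F(A_x,L_x)$ form a vector bundle $\F(\gamma)$ over $X\times\pM$,
and the \emph{topological index} is $\indt(\gamma)=\Indt[\F(\gamma)]$.

The sign in \eqref{eq:alpha} agrees with the normalization
$\indt(\gamma)=c_1(\F(\gamma))[\pM\times S^1]$ for $X=S^1$ in \cite{P3}.
Indeed, for $h(x)=e^{2\pi ix}$ the connection $d-2\pi iy\,dx$ on $W_h$
has the Chern form $dy\wedge dx$.

\sub{Index theorem.}
We prove the following result of \cite{P3}.

\medskip\noindent
\textbf{Theorem \ref{thm:main}.}
\textit{For every family of boundary problems $\gamma$, one has
$\inda(\gamma)=\indt(\gamma)$ in $K^1(X)$.}

\sub{Plan of the proof.}
Sections \ref{sec:ind} and \ref{sec:bvp} justify the definitions above.
The proof itself has three steps.
\begin{enumerate}
  \item If $T$ is positive, a zero order term makes all the operators invertible,
        so the index vanishes (Section \ref{sec:pos}).
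  \item Adding a family with positive $T$ and rotating one summand into the other,
        we can replace $M$ by a collar of $\pM$,
        and then replace the family by any other one with the same $\F$ (Section \ref{sec:rot}).
  \item On the collar we take the Cauchy--Riemann system with coefficients in $\F$.
        It is the direct sum of an invertible operator and $-i\,d/dy$,
        and the index of the latter is the class of the holonomy (Section \ref{sec:model}).
\end{enumerate}

\section{Family index for unbounded operators}\label{sec:ind}

\sub{Unitary families.}
Let $\HH$ be a Hilbert bundle over $X$ with separable fibers and norm continuous transition functions.
Let $u$ be a norm continuous unitary automorphism of $\HH$ with all $u_x-1$ compact.
Add to $u$ the identity of a trivial bundle of infinite rank.
By Kuiper's theorem \cite{Ku}, the enlarged bundle has a trivialization, unique up to homotopy.
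So $u$ gives a homotopy class of maps from $X$ to the group of unitaries of the form
``identity plus compact'', that is, an element $[u]\in K^1(X)$.
This element is invariant under homotopies and bundle isomorphisms, and
$[uu']=[u\oplus u']=[u]+[u']$.
If $\HH$ has finite rank, then $[u]$ is the usual class of a bundle automorphism,
as in \eqref{eq:alpha}.

\sub{Self-adjoint families.}
Call a family $A=(A_x)$ of self-adjoint operators on the fibers of $\HH$ \emph{admissible}
if $(A_x+i)\inv$ is compact and norm continuous in $x$.
(This continuity is equivalent to graph continuity \cite[Theorem 1.1]{BLP}.)
Its index is
\[
  \ind A=[\kappa(A)], \qquad \kappa(A)=(A-i)(A+i)\inv=1-2i(A+i)\inv .
\]
The index is additive under direct sums and invariant under homotopies and unitary bundle isomorphisms.
We need two more properties.

\begin{prop}\label{prop:ind}
Let $A$ be admissible.
\begin{enumerate}
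  \item[\textup{(a)}] $\ind(A+S)=\ind A$ for every norm continuous family $S$
        of bounded self-adjoint operators.
  \item[\textup{(b)}] If $\Ker A_x=0$ for all $x$, then $\ind A=0$.
\end{enumerate}
\end{prop}

\begin{proof}
(a) The identity $(A+sS+i)\inv=(A+i)\inv\bigl(1+sS(A+i)\inv\bigr)\inv$ shows that
$A+sS$, $s\in[0,1]$, is an admissible homotopy.

(b) The spectrum of $A_x$ is discrete, so the spectrum of $\kappa(A_x)$ does not contain $-1$.
With the principal branch of the logarithm, $\exp(s\log\kappa(A))$ joins $1$ to $\kappa(A)$.
\end{proof}

\section{Local boundary problems}\label{sec:bvp}

\sub{The splitting of $E$.}
Let $A$ and $Q$ be as in Section \ref{sec:intro}.

\begin{prop}\label{prop:split}
The subspaces $E^\pm$ do not depend on the positive frame $(\xi,\eta)$.
If $u,v$ both lie in $E^+$ or both lie in $E^-$, then $\bra{\sigma(\xi)u,v}=0$ for every $\xi$.
\end{prop}

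\begin{proof}
A change of frame replaces $Q$ by $(a+bQ)\inv(c+dQ)$ with real $a,b,c,d$ and $ad-bc>0$.
This M\"obius transformation preserves both half-planes, which proves the first claim.
Complete $\xi\neq0$ to a positive frame.
Since $\sigma(\xi)$ and $\sigma(\xi)Q=\sigma(\eta)$ are self-adjoint,
the function $s\mapsto\bra{\sigma(\xi)e^{isQ}u,e^{isQ}v}$ on $\R$ has zero derivative.
For $u,v\in E^\pm$ it tends to $0$ as $s\to\pm\infty$, so it vanishes at $s=0$.
\end{proof}

\begin{prop}\label{prop:T}
Formula \eqref{eq:T} is a bijection between smooth self-adjoint automorphisms $T$ of $E^-|_{\pM}$
and boundary conditions $L$ for $A$.
\end{prop}

\begin{proof}
The skew-Hermitian form $\omega$ is non-degenerate and vanishes on $E^+$ and on $E^-$,
so it pairs $E^+$ perfectly with $E^-$.
Hence, as $T$ runs over all automorphisms, \eqref{eq:T} runs once over
the graphs of isomorphisms $E^-\to E^+$, that is, over the common complements of $E^+$ and $E^-$.
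Such an $L$ has half the rank of $E$, and for $u,v\in L$
\[
  \omega(u,v)=\omega(u^+,v^-)-\overline{\omega(v^+,u^-)}=\bra{Tu^-,v^-}-\bra{u^-,Tv^-}.
\]
Thus $L$ is Lagrangian exactly when $T=T^*$.
\end{proof}

In \cite{P3} this bijection is written as $L=\Ker P^+(1+i\sigma(n)\inv TP^-)$.
Both formulas say that $i\sigma(n)u^+-Tu^-$ lies in $\sigma(n)E^-=(E^-)^\perp$.

\sub{Dependence on the parameter.}
The projections $P^\pm$, the automorphism $T$, and the orthogonal projection $p$ onto $F$
are obtained from $\sigma$ and $L$ by smooth pointwise operations
(linear algebra and Riesz integrals).
In the same way $L$ is obtained from $\sigma$ and $T$.
In a family, all these objects are therefore smooth for each $x$ and $C^1$-continuous in $x$.
Trivialize $\E$ near a point $x_0$. For $x$ close to $x_0$ the map
$p_x\colon F_{x_0}\to F_x$ is invertible, and its unitary part trivializes $(F_x)$ near $x_0$.
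So $(F_x)$ is a locally trivial family of smooth Hermitian bundles over $\pM$
with $C^1$-continuous transition functions.

\sub{Self-adjointness.}
Complementarity of $L$ to $E^+$ and $E^-$ is the Shapiro--Lopatinskii condition.
We take from classical elliptic theory the following fact,
which the definition of $\inda$ presupposes:
\emph{if $L$ is a boundary condition for $A$ in the sense of Section \ref{sec:intro},
then $A_L$ is self-adjoint.}
See \cite[Section 20.1]{H} for the underlying regularity theory
and \cite[Section 3]{P2} for this formulation.

\begin{prop}\label{prop:cont}
For every family of boundary problems, the operators $A_L$ form an admissible family.
\end{prop}

\begin{proof}
Trivialize $\E$ near $x_0$, and let $q_x$ be the orthogonal projection onto $L_x^\perp$. The map
\[
  H^1(E)\to L^2(E)\oplus H^{1/2}(L_{x_0}^\perp), \qquad
  u\mapsto\bigl((A_x+i)u,\ q_{x_0}q_x(u|_{\pM})\bigr),
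\]
is norm continuous in $x$.
It is bijective for $x=x_0$, because $A_L$ is self-adjoint and the trace map is onto $H^{1/2}$.
So it has a norm continuous inverse near $x_0$.
For $x$ near $x_0$ we have $\Ker q_{x_0}q_x=L_x$,
so the restriction of this inverse to $L^2(E)$ is $(A_L+i)\inv$.
Finally, the inclusion $H^1(E)\subset L^2(E)$ is compact.
\end{proof}

Thus $\inda$ is well defined, additive, and homotopy invariant.

\section{Positive boundary conditions}\label{sec:pos}

\begin{prop}\label{prop:pos}
If all the automorphisms $T_x$ of a family $\gamma$ are positive, then $\inda(\gamma)=0$.
\end{prop}

\begin{proof}
Put
\[
  R=(P^-)^*AP^- -(P^+)^*AP^+, \qquad S=(P^-)^*P^- -(P^+)^*P^+ .
\]
By Proposition \ref{prop:split} the first order symbol of $R$ vanishes,
so $R$ is a bundle endomorphism.
It is built from the coefficients of $A$, the projections $P^\pm$, and the first derivatives of $P^\pm$.
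Hence it is $C^0$-continuous in $x$, and $\norm{R_x}\leq c$ for some $c$ and all $x\in X$.

Let $u\in\dom A_L$. With scalar products in $L^2(E)$, formulas \eqref{eq:Green} and \eqref{eq:T} give
\begin{align*}
  \re\bra{Au,\,u^--u^+}
    &=\re\bra{Ru,u}+\re\bigl(\bra{Au^+,u^-}-\bra{u^+,Au^-}\bigr)\\
    &=\re\bra{Ru,u}+\bra{Tu^-,u^-}_{L^2(\pM)}\ \geq\ -c\norm{u}^2 .
\end{align*}
On the other hand,
\[
  \bra{Su,\,u^--u^+}=\norm{u^-}^2+\norm{u^+}^2\geq\tfrac12\norm{u}^2 .
\]
So for $m>2c$ all the operators $A_L+mS$ have zero kernel.
Now apply Proposition \ref{prop:ind}.
\end{proof}

For any family $\gamma$, let $\gamma^+$ be the family with the same operators and with $T=1$.
We have just proved that $\inda(\gamma^+)=0$.

\section{Two rotations}\label{sec:rot}

\sub{Rotation of boundary conditions.}
The first rotation shows that, on a given surface, the index depends only on $\F$.

\begin{prop}\label{prop:F}
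Let $\gamma_1$, $\gamma_2$ be families on the same surface, possibly on different bundles.
Suppose that there is a unitary isomorphism $j\colon\F(\gamma_1)\to\F(\gamma_2)$,
smooth for each $x$ and $C^1$-continuous in $x$.
Then $\inda(\gamma_1)=\inda(\gamma_2)$.
\end{prop}

\begin{proof}
The linear homotopy from $T_k$ to $T_k|T_k|\inv$ consists of self-adjoint automorphisms.
So we may assume that $T_k$ equals $-1$ on $F_k$ and $1$ on its orthogonal complement, $k=1,2$.
For $s\in[0,\pi/2]$, let $T(s)$ be the automorphism of $(E_1^-\oplus E_2^-)|_{\pM}$ equal to $-1$ on
\[
  \{(w\cos s,\ jw\sin s) : \ w\in F_1\}
\]
and to $1$ on the orthogonal complement.
It defines a boundary condition for $A_1\oplus A_2$.
Since $T(0)=T_1\oplus1$ and $T(\pi/2)=1\oplus T_2$, the families
$\gamma_1\oplus\gamma_2^+$ and $\gamma_1^+\oplus\gamma_2$ are homotopic.
By Proposition \ref{prop:pos} their indices are $\inda(\gamma_1)$ and $\inda(\gamma_2)$.
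\end{proof}

\sub{Rotation of sections.}
Let $C\subset M$ be a closed collar of $\pM$, and let $Y=\p C\setminus\pM$ be its inner boundary.
For a family $\gamma$ on $M$, define a family $\gamma_C$ on $C$ as follows:
restrict the operators to $C$, keep the boundary conditions on $\pM$, and take $T=1$ on $Y$.

\begin{prop}\label{prop:collar}
$\inda(\gamma)=\inda(\gamma_C)$.
\end{prop}

\begin{proof}
Choose a smooth real function $\theta$ on $M$ equal to $\pi/2$ on $\pM$
and to $0$ near the closure of $M\setminus C$. The formula
\[
  U(u,w)=(u\cos\theta-w\sin\theta,\ \ u|_C\sin\theta+w\cos\theta),
\]
where $w\sin\theta$ is extended by zero, defines a unitary operator on $L^2(E)\oplus L^2(E|_C)$.
It is independent of $x$ in local trivializations, and $U$ and $U\inv$ preserve $H^1$-sections.
On $\pM$ it interchanges the two components up to sign, and near $Y$ it is the identity.
Hence $U$ maps the domain of $\gamma\oplus(\gamma_C)^+$ onto the domain of $\gamma^+\oplus\gamma_C$.
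By the Leibniz rule,
\[
  U\inv(A\oplus A)U=A\oplus A+\matr{0&-i\sigma(d\theta)\\ i\sigma(d\theta)&0}.
\]
The last term is bounded, self-adjoint, and norm continuous in $x$.
By Proposition \ref{prop:ind}(a), the families
$\gamma\oplus(\gamma_C)^+$ and $\gamma^+\oplus\gamma_C$ have equal indices.
By Proposition \ref{prop:pos} these are $\inda(\gamma)$ and $\inda(\gamma_C)$.
\end{proof}

\section{The model problem}\label{sec:model}

Fix a family $\gamma$ on $M$ and put $\F=\F(\gamma)$.
Choose smooth unitary connections on the bundles $F_x$, with coefficients $C^0$-continuous in $x$.
To get them, take connections independent of $x$ in local trivializations
and patch them by a partition of unity on $X$. Let
\[
  B=-i\nabla_{\p/\p y}
\]
be the resulting family of self-adjoint operators on $L^2(\pM,dy;F_x)$, with the domains $H^1(F_x)$.

\sub{The cylinder.}
Take coordinates $(s,y)$ near $\pM$, with $s\leq0$ on $M$ and $s=0$ on $\pM$.
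Write the area form as $\rho\,ds\wedge dy$, and replace $s$ by $t=\int_0^s\rho(s',y)\,ds'$.
This gives a collar $C=[-\varepsilon,0]\times\pM$ with the area form $dt\wedge dy$.
Pull $F_x$ back to $C$, and consider on $F_x\oplus F_x$ the formally self-adjoint operator
\begin{equation}\label{eq:D}
  D=\matr{B&\p_t\\ -\p_t&-B}, \qquad\text{with } L=F_x\oplus0 \text{ at both ends of } C.
\end{equation}
Thus $\dom D_L$ consists of the pairs $(f,g)$ of $H^1$-sections with $g|_{\p C}=0$.

\begin{prop}\label{prop:model}
Formula \eqref{eq:D} defines a family of boundary problems $\delta$ on $C$.
The bundle $\F(\delta)$ is the diagonal of $\F\oplus\F$ over $\pM$ and is zero over $Y$.
The family $B$ is admissible, and $\inda(\delta)=\ind B$.
\end{prop}

\begin{proof}
For the symbol of $D$ and the positive frame $(dt,dy)$ we have
\[
  i\sigma(dt)=\matr{0&1\\-1&0},\qquad i\sigma(dy)=\matr{-i&0\\0&i},\qquad Q=\matr{0&-i\\-i&0}.
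\]
The eigenvalues of $Q$ are $\pm i$, so $D$ is elliptic, and $E^\pm=\{(w,\mp w)\}$.
The subbundle $L$ consists of the sums $u=(w,-w)+(w,w)$,
that is, of the solutions of $i\sigma(dt)u^+=-u^-$.
Since $n=dt/|dt|$ on $\pM$ and $n=-dt/|dt|$ on $Y$, this is \eqref{eq:T}
with $T=-|dt|\inv$ on $\pM$ and $T=|dt|\inv$ on $Y$.
The first two claims follow.

Let $\Pi(f,g)=(f_0,0)$, where $f_0$ is the mean value of $f$ in $t$.
This is an orthogonal projection, independent of $x$ in local trivializations.
It preserves $\dom D_L$.
It also commutes with $D_L$, since averaging commutes with $B$
and $\p_tg$ has mean value zero when $g|_{\p C}=0$.
The restriction of $D_L$ to the image of $\Pi$ is $B$.
So $D_L=B\oplus D'$, where $D'$ acts on $\Ker\Pi$, and both summands are admissible.

By Proposition \ref{prop:ind}(b), it remains to show that $\Ker D_L$ lies in the image of $\Pi$.
If $D_L(f,g)=0$, then $\p_tg=-Bf$ and $\p_tf=-Bg$,
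so $(B^2-\p_t^2)g=0$ in the sense of distributions.
Pairing this with $g\in H^1_0$, we get $\norm{Bg}^2+\norm{\p_tg}^2=0$.
Hence $g=0$ and $\p_tf=0$, as required.
\end{proof}

\sub{The circle.}
We are left with an ordinary differential operator.

\begin{prop}\label{prop:circle}
$\ind B=\Indt[\F]$.
\end{prop}

\begin{proof}
Both sides are sums over the components of $\pM$, so consider one component $\R/\Z$.
Let $W$ be the restriction of $\F$ to $X\times\{0\}$.
Parallel transport along $[0,1]$ is continuous in $x$, uniformly in $y$.
It identifies $\F$ with $W_h$ for a unitary automorphism $h$ of $W$ (the inverse of the holonomy),
and it identifies $B$ with
\[
  B_h=-i\,d/dy, \qquad \dom B_h=\{f\in H^1([0,1];W_x) : \ f(1)=hf(0)\}.
\]
By \eqref{eq:alpha}, we have to show that $\ind B_h=[h]$.

The operator $\kappa(B_h)$ takes $-i(f'-f)$ to $-i(f'+f)$ for $f\in\dom B_h$.
Let $N\cong W$ be the subbundle of $L^2([0,1];W)$ formed by the functions $e^{-y}w$, $w\in W$.
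If $\psi\perp N$, then $f(y)=ie^y\int_0^ye^{-s}\psi(s)\,ds$ vanishes at both endpoints
and satisfies $-i(f'-f)=\psi$.
So the restriction of $\kappa(B_h)$ to $N^\perp$ does not depend on $h$.

To compute $\kappa(B_h)$ on $N$, put $r=e\inv$ and $h_r=(h-r)(1-rh)\inv$.
The function $f(y)=e^{-y}w+e^{y-1}h_rw$ lies in $\dom B_h$, because $r+h_r=h(1+rh_r)$.
It shows that
\[
  \kappa(B_h)(e^{-y}w)=-e^{y-1}h_rw .
\]
For $h=1$ we have $h_r=1$. Therefore
\[
  \kappa(B_h)=\kappa(B_1)\,(h_r\oplus1) \quad\text{on } N\oplus N^\perp ,
\]
and $\ind B_h=\ind B_1+[h_r]$.
The spectrum of $B_1$ lies in $2\pi\Z$,
so $\ind B_1=\ind(B_1+\pi)=0$ by Proposition \ref{prop:ind}.
Finally, decreasing $r$ to $0$ deforms $h_r$ to $h$ through unitary automorphisms, so $[h_r]=[h]$.
\end{proof}

\section{Index theorem}\label{sec:main}

\begin{thm}\label{thm:main}
Let $X$ be a compact Hausdorff space, and let $\gamma$ be a family of boundary problems
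on a surface $M$ parametrized by $X$. Then $\inda(\gamma)=\indt(\gamma)$ in $K^1(X)$.
\end{thm}

\begin{proof}
Let $C$, $B$, and $\delta$ be as in Section \ref{sec:model}.
The bundle $\F(\gamma_C)$ equals $\F(\gamma)$ over $\pM$ and is zero over $Y$.
By Proposition \ref{prop:model}, the map $w\mapsto(w,w)/\sqrt2$ identifies it with $\F(\delta)$.
Propositions \ref{prop:collar}, \ref{prop:F}, \ref{prop:model}, and \ref{prop:circle},
in this order, give
\[
  \inda(\gamma)=\inda(\gamma_C)=\inda(\delta)=\ind B=\Indt[\F(\gamma)]=\indt(\gamma). \qedhere
\]
\end{proof}

\begin{thebibliography}{9999}
\addcontentsline{toc}{section}{References}

\bibitem[APS]{APS}
M. F. Atiyah, V. K. Patodi, and I. M. Singer.
Spectral asymmetry and Riemannian geometry. III.
Math. Proc. Cambridge Philos. Soc. 79 (1976), 71--99.

\bibitem[BLP]{BLP}
B. Booss-Bavnbek, M. Lesch, and J. Phillips.
Unbounded Fredholm operators and spectral flow.
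Canad. J. Math. 57 (2005), 225--250.

\bibitem[Bu]{Bu}
U. Bunke.
A $K$-theoretic relative index theorem and Callias-type Dirac operators.
Math. Ann. 303 (1995), 241--279.

\bibitem[GL]{GL}
A. Gorokhovsky and M. Lesch.
On the spectral flow for Dirac operators with local boundary conditions.
Int. Math. Res. Not. (2015), no. 17, 8036--8051; arXiv:1310.0210.

\bibitem[H]{H}
L. H\"ormander.
The Analysis of Linear Partial Differential Operators III.
Springer-Verlag (1985).

\bibitem[I1]{I1}
N. V. Ivanov.
The index of self-adjoint Shapiro--Lopatinskii boundary problems of order one.
arXiv:2207.09574.

\bibitem[I2]{I2}
N. V. Ivanov.
Boundary triplets and the index of families of self-adjoint elliptic boundary problems.
arXiv:2306.15132.

\bibitem[KN]{KN}
M. I. Katsnelson and V. E. Nazaikinskii.
The Aharonov--Bohm effect for massless Dirac fermions and the spectral flow
of Dirac type operators with classical boundary conditions.
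Theoret. and Math. Phys. 172 (2012), 1263--1277.

\bibitem[Ku]{Ku}
N. H. Kuiper.
The homotopy type of the unitary group of Hilbert space.
Topology 3 (1965), 19--30.

\bibitem[P1]{P1}
M. Prokhorova.
The spectral flow for Dirac operators on compact planar domains with local boundary conditions.
Comm. Math. Phys. 322 (2013), 385--414.

\bibitem[P2]{P2}
M. Prokhorova.
Self-adjoint local boundary problems on compact surfaces. I. Spectral flow.
J. Geom. Anal., doi:10.1007/s12220-019-00313-0; arXiv:1703.06105.

\bibitem[P3]{P3}
M. Prokhorova.
Self-adjoint local boundary problems on compact surfaces. II. Family index.
J. Noncommut. Geom. 16 (2022), 1213--1257; arXiv:1809.04353
(we follow the numbering of the arXiv version).

\bibitem[P4]{P4}
M. Prokhorova.
Family index for Fredholm extensions of semi-Fredholm operators.
arXiv:2401.16060.

\bibitem[Yu]{Yu}
J. Yu.
Higher spectral flow for Dirac operators with local boundary conditions.
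Internat. J. Math. 27 (2016), no. 8; arXiv:1410.5988.

\end{thebibliography}

\end{document}
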